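\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\def\vU{\vec{U}} \def\vB{\vec{B}} \def\vV{\vec{V}} \def\vH{\vec{H}}
\def\vW{\vec{W}} \def\vF{\vec{F}} \def\vG{\vec{G}} \def\vN{\vec{N}}
\def\vZ{\vec{Z}} \def\vf{\vec{f}} \def\vg{\vec{g}} \def\vu{\vec{u}}
\def\va{\vec{a}} \def\vn{\vec{\nabla}}
\def\R{\mathbb{R}^3} \def\T{\mathcal{T}} \def\sB{\mathsf{B}}
\def\bT{\mathbb{T}} \def\bS{\mathbb{S}} \def\cO{\mathcal{O}}
\def\fin{\hfill$\blacksquare$\medskip}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newtheorem{Theoreme}{Theorem}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemme}{Lemma}[section]
\newtheorem{Remarque}{Remark}[section]

\title{\bf A Caffarelli--Kohn--Nirenberg criterion on the velocity alone\\ for dissipative solutions of the MHD equations}
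\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the partial regularity of dissipative solutions of the MHD equations, whose pressure is only a distribution. The criterion of Chamorro and He requires the scaled Dirichlet integrals of both the velocity $\vU$ and the magnetic field to be small. We show that the magnetic field can be left out: a point is regular as soon as $\limsup_{r\to0}|\log r|^{1/3}r^{-1}\iint_{Q_r}|\vn\otimes\vU|^2$ is below an absolute constant. No logarithm is needed if the cylinders follow the flow. The external forces may lie in the optimal range of mixed Lebesgue spaces. An example shows that the exponent $1/3$ cannot be lowered by using only the local energy inequality and the size of the Maxwell stress.

\medskip
\noindent\textbf{Keywords:} MHD equations; dissipative solutions; partial regularity; Galilean invariance.\\
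\textbf{MSC2020:} 76W05; 76D03; 35Q35.
\end{abstract}

\section{Introduction}
This article is concerned with the interior regularity of weak solutions of the incompressible 3D magnetohydrodynamic (MHD) equations
\begin{equation}\label{MHD}
\begin{cases}
\partial_t\vU=\Delta\vU-(\vU\cdot\vn)\vU+(\vB\cdot\vn)\vB-\vn P+\vF,\qquad \dv\vU=\dv\vF=0,\\[1mm]
\partial_t\vB=\Delta\vB-(\vU\cdot\vn)\vB+(\vB\cdot\vn)\vU+\vG,\qquad \dv\vB=\dv\vG=0,
\end{cases}
\end{equation}
on a bounded cylinder $\Omega\subset\mathbb R\times\R$ (the product of an interval and a ball). Here $\vU$ is the velocity, $\vB$ the magnetic field, $P$ the total pressure, and $\vF,\vG$ are given forces. We assume throughout that
\begin{equation}\label{Hyp}
\vU,\vB\in L^\infty_tL^2_x\cap L^2_t\dot H^1_x(\Omega),\qquad P\in\mathcal D'(\Omega),\qquad \vF,\vG\in L^m_tL^n_x(\Omega)\ \text{ with }\ \frac2m+\frac3n<2.
\end{equation}
Let $\phi_{\alpha,\varepsilon}$ be the product of a mollifier in time at scale $\alpha$ and a mollifier in space at scale $\varepsilon$. Following \cite{CML,CH}, set
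\begin{equation}\label{Crochet}
\langle\dv(P\vU)\rangle=\lim_{\varepsilon\to0}\lim_{\alpha\to0}\dv\big((P*\phi_{\alpha,\varepsilon})(\vU*\phi_{\alpha,\varepsilon})\big).
\end{equation}
This limit exists in $\mathcal D'(\Omega)$ under (\ref{Hyp}), see Proposition \ref{PropV}. The solution is called \emph{dissipative} if the distribution
\begin{equation}\label{Mu}
\begin{split}
\mu={}&(\Delta-\partial_t)(|\vU|^2+|\vB|^2)-2(|\vn\otimes\vU|^2+|\vn\otimes\vB|^2)-2\langle\dv(P\vU)\rangle\\
&-\dv\big((|\vU|^2+|\vB|^2)\vU-2(\vU\cdot\vB)\vB\big)+2(\vF\cdot\vU+\vG\cdot\vB)
\end{split}
\end{equation}
is non-negative. This class contains the suitable weak solutions. A point is \emph{regular} if $\vU$ and $\vB$ are bounded in a neighborhood of it. Given $(t_0,x_0)\in\Omega$, we write $Q_r=]t_0-r^2,t_0+r^2[\times B(x_0,r)$ and
\begin{equation}\label{DeltaBeta}
\delta(r)=\frac1r\iint_{Q_r}|\vn\otimes\vU|^2\,dxdt,\qquad
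\beta(r)=\frac1{r^3}\iint_{Q_r}|\vB-(\vB)_{B(x_0,r)}|^2\,dxdt,
\end{equation}
where $(\cdot)_{\sB}$ is the spatial mean over the ball $\sB$.

Our starting point is the following extension of the theorem of Caffarelli, Kohn and Nirenberg \cite{CKN}.

\begin{Theoreme}[Chamorro and He, \cite{CH}]\label{TeoCH}
There is $\epsilon^*>0$ such that, for a dissipative solution with $\vF,\vG\in L^2_tH^1_x(\Omega)$, the point $(t_0,x_0)$ is regular if
$$\limsup_{r\to0}\frac1r\iint_{Q_r}|\vn\otimes\vU|^2+|\vn\otimes\vB|^2\,dxdt<\epsilon^*.$$
\end{Theoreme}

For suitable solutions, much work has gone into weakening the hypothesis on $\vB$. He and Xin \cite{HX} and Kang and Lee \cite{KL} showed that a scaled norm of $\vB$ need only be bounded, provided a scaled norm of $\vU$ or of its gradient is small in terms of that bound; see also Hu and Zhang \cite{HZ}. Kang and Lee asked whether the hypothesis on $\vB$ can be dropped. Wang and Zhang \cite{WZ}, and independently Kang and Kim \cite{KK}, proved that it can when a scaled norm of $\vU$ itself is small. Ding, Huo and Zhang \cite{DHZ} added forces in $L^m_{t,x}$, $m>5/2$. For the scaled $L^s_tL^p_x$ norms of the vorticity, the criterion of \cite{WZ} needs no further hypothesis when $s>2$. When $s\le2$ it needs an additional scale-invariant bound on $\vU$ (see the account in \cite[Theorem IV]{HZ}). The original quantity $\delta(r)$, for which $s=2$, is thus the borderline case. We know of no criterion on $\delta(r)$ alone, apart from the one obtained from \cite{WZ} by summing Poincar\'e's inequality over dyadic scales, which requires $|\log r|^2\delta(r)$ to be small.

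Our main result is the following.

\begin{Theoreme}[Regularity from the velocity gradient]\label{TeoMain}
There is an absolute constant $\epsilon^*>0$ with the following property. Let $(\vU,P,\vB)$ be a dissipative solution of (\ref{MHD}) satisfying (\ref{Hyp}), and let $(t_0,x_0)\in\Omega$.
\begin{itemize}
\item[1)] With no further assumption on $\vB$, the point $(t_0,x_0)$ is regular if
\begin{equation}\label{CritLog}
\limsup_{r\to0}\frac{|\log r|^{1/3}}{r}\iint_{Q_r}|\vn\otimes\vU|^2\,dxdt<\epsilon^*.
\end{equation}
\item[2)] More generally, let $\Lambda\ge e$ be any non-increasing function of $r$ such that $\beta(r)\le\Lambda(r)$ for small $r$. Then $(t_0,x_0)$ is regular if
\begin{equation}\label{CritGen}
\limsup_{r\to0}\ \delta(r)\,\big(\log\Lambda(r)\big)^{1/3}<\epsilon^*.
\end{equation}
\end{itemize}
\end{Theoreme}

The logarithm comes from the fact that the cylinders $Q_r$ do not move with the fluid. For small $r$, let $X_r$ be the solution on $|t-t_0|<r^2$ of
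\begin{equation}\label{Flot}
\dot X_r(t)=(\vU(t,\cdot))_{B(X_r(t),r)},\qquad X_r(t_0)=x_0.
\end{equation}

\begin{Theoreme}[Regularity along the flow]\label{TeoFlot}
There is an absolute constant $\epsilon^*>0$ such that, for any dissipative solution of (\ref{MHD}) satisfying (\ref{Hyp}), the point $(t_0,x_0)$ is regular if
$$\limsup_{r\to0}\frac1r\int_{t_0-r^2}^{t_0+r^2}\int_{B(X_r(t),r)}|\vn\otimes\vU|^2\,dxdt<\epsilon^*.$$
\end{Theoreme}

Let us comment on these statements. Theorem \ref{TeoCH} is the case $\Lambda=e$ of Theorem \ref{TeoMain}, by Poincar\'e's inequality and the embedding $L^2_tH^1_x\subset L^2_tL^6_x$. A general constant $\Lambda$ gives the criterion of \cite{HX,KL} for $\delta(r)$, now with a distributional pressure and with the explicit threshold $\epsilon^*(\log\Lambda)^{-1/3}$. Those papers use backward cylinders. Our proofs apply unchanged to backward cylinders, and then give boundedness in a backward cylinder. In (\ref{CritLog}) the gradient can be replaced by the vorticity (Remark \ref{RemCurl}), and the condition on $(m,n)$ cannot be relaxed to an equality (Remark \ref{RemForce}).

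One would like to delete the logarithm from (\ref{CritLog}). We have not been able to do so, and for (\ref{MHD}) this question remains open. We can prove, however, that the exponent $1/3$ is the limit of the energy method. A suitable solution without forces gives, with $w=|\vB|$, $\bS=\vB\otimes\vB$ and $C_0=1$, a solution of the relaxed system
\begin{equation}\label{Relax}
\begin{cases}
\partial_t\vU=\Delta\vU-(\vU\cdot\vn)\vU-\vn P+\dv\bS,\qquad\dv\vU=0,\qquad\bS=\bS^{T},\qquad|\bS|\le C_0w^2,\\[1mm]
(\partial_t-\Delta)(|\vU|^2+w^2)+2(|\vn\otimes\vU|^2+|\vn w|^2)+\dv\big((|\vU|^2+w^2+2P)\vU-2\bS\vU\big)\le0.
\end{cases}
\end{equation}
Once the pressure has been localized, our proofs use $\vB$ only through relations of this type, except in the last lines of Section \ref{Sec3}, where $\vB$ itself is bounded. The value of $C_0$ would only affect $\epsilon^*$.

\begin{Theoreme}[Optimality of the exponent for the relaxed system]\label{TeoEx}
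For some $C_0$ and $t_1>0$, system (\ref{Relax}) has a solution on $]-t_1,t_1[\times\R$, with $P=0$ and $\vU,w\in L^\infty_tL^2_x\cap L^2_t\dot H^1_x$, such that $\vU$ is unbounded near $(0,0)$ while, at this point, $\limsup_{r\to0}|\log r|^{1/3}\delta(r)<+\infty$.
\end{Theoreme}

This example, in the spirit of Scheffer's Navier--Stokes inequality \cite{Sch}, is not a solution of (\ref{MHD}). It shows that a better exponent would require the induction equation or the precise form of the Maxwell stress.

Several of our tools come from earlier work. Removing the pressure by a smooth correction of the velocity goes back to Wolf \cite{Wolf} and to \cite{CML}; see also Kwon \cite{Kwon}. Wang and Zhang \cite{WZ} exploited the fact that every cubic term of the energy inequality contains the velocity. Cylinders following a mollified flow were used for the Navier--Stokes equations by Vasseur \cite{Vas} and by Vasseur and Yang \cite{VY}. The main new points are a decay estimate which is both Galilean invariant and linear in the energy, and a bound on the number of scales at which the fluid drifts fast.

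\medskip
\textbf{Outline of the paper.} Section \ref{SecNot} introduces the notation and divides the proof into five steps, which occupy Sections \ref{Sec1} to \ref{Sec5}. A technical lemma and Theorem \ref{TeoEx} are proved in the Appendix.

\section{Notation and strategy of the proof}\label{SecNot}
We take $(t_0,x_0)=(0,0)$, fix $\rho_0\le1$ with $\overline{Q_{3\rho_0}}\subset\Omega$, and set $\cO=Q_{\rho_0}$. Lowering $m$ and $n$ if necessary, we assume that they are finite. Note that $m>1$ and $n>3/2$, and that $m>4$ if $n<2$. Hence, on bounded cylinders,
\begin{equation}\label{Dual}
L^\infty_tL^2_x\cap L^2_tL^6_x\subset L^{m'}_tL^{n'}_x,\qquad m',n'<+\infty.
\end{equation}
The letter $C$ denotes absolute constants. Constants written $C_*$ may depend on the solution, but never on the scale or the cylinder under study. Likewise $r_*>0$ is a small radius depending on the solution, which we decrease finitely many times. If $\sB'\subset\sB$ are balls and $\sB'$ has radius $r'$, the Sobolev--Poincar\'e inequality gives
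\begin{equation}\label{SP}
\|v-(v)_\sB\|_{L^6(\sB)}\le C\|\vn v\|_{L^2(\sB)},\qquad|(v)_{\sB'}-(v)_\sB|\le C(r')^{-1/2}\|\vn v\|_{L^2(\sB)}.
\end{equation}

For $s\in\mathbb R$, $r>0$ and a Lipschitz path $X$, the \emph{moving cylinder} $\T(s,r,X)$ is the set
$$\{(t,x):\ |t-s|<r^2,\ x\in\sB_t\},\qquad\sB_t=B(X(t),r).$$
In a mixed norm over this set, the space norm at time $t$ is taken on $\sB_t$. For $0<\theta\le1/8$, we call $\T(s,\theta r,X')$ a \emph{$\theta$-child} of $\T(s,r,X)$ if $|X'(t)-X(t)|\le\theta r$ for $|t-s|<\theta^2r^2$. A child lies in $\{|x-X(t)|<2\theta r\}$, hence inside its parent. To \emph{rescale} is to use the variables $((t-s)/r^2,x/r)$, multiplying velocities and magnetic fields by $r$, pressures by $r^2$ and forces by $r^3$.

The proof runs as follows.
\begin{itemize}
\item{\bf Step 1} We subtract a smooth field from $\vU$. The remainder has an integrable pressure and satisfies a local energy inequality, in any accelerated frame.
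\item{\bf Step 2} If the velocity is close to that of a moving cylinder, the scaled energy decreases when we pass to a child, however large it is.
\item{\bf Step 3} Smallness on a single moving cylinder implies regularity.
\item{\bf Step 4} Suppose $\delta(r)\le\bar\delta$ at the scales considered. A cylinder of radius $r$ which drifts by less than $Lr$ fits in $Q_{2Lr}$, so Step 2 applies to it if $\bar\delta L$ is small. Among $J$ consecutive scales, most have such a drift if $\bar\delta J/L^2$ is small. We need $J$ to be about the logarithm of the initial energy, and the two constraints are compatible when $\bar\delta^3J$ is small.
\item{\bf Step 5} We bound the initial energy in terms of $\Lambda$ and conclude.
\end{itemize}

\section{Localization of the pressure - Step 1}\label{Sec1}
Fix a radial $\varphi\in\mathcal D(B(0,\rho_0))$ with $\int\varphi=1$. With convolutions in the space variable, define
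$$\vH=\varphi*\vU,\qquad\vV=\vU-\vH,\qquad q=P-\varphi*P,\qquad\bT=\vU\otimes\vU-\vB\otimes\vB,\qquad\vN=\dv\bT.$$
The fields $\vH$ and $\vV$ are divergence free, and $|\vH|+|\vn\otimes\vH|+|\varphi*\vN|\le C_*$ on $\cO$. Set also
$$\vF_1=\vF-\varphi*\vF+\varphi*\vN,\qquad\vf=\vF_1-(\vU\cdot\vn)\vH,\qquad\vg=\vG+(\vB\cdot\vn)\vH.$$
Then $\vf,\vg\in L^m_tL^n_x+L^\infty_tL^2_x(\cO)$. After rescaling a moving cylinder of radius $r\le1$ contained in $\cO$, we therefore have on it
\begin{equation}\label{Petits}
|\vH|\le C_*r,\qquad|\vn\otimes\vH|\le C_*r^2,\qquad\|(\vf,\vg)\|_{L^m_tL^n_x+L^\infty_tL^2_x}\le C_*r.
\end{equation}

\begin{Proposition}\label{PropV}
Let $(\vU,P,\vB)$ be a weak solution satisfying (\ref{Hyp}). Then the following hold on $\cO$.
\begin{itemize}
\item[1)] We have $q\in L^{5/3}_{t,x}\cap L^2_tL^{6/5}_x$ and $\Delta q=-\sum_{i,j}\partial_i\partial_j\bT_{ij}+q_0$, with $|q_0|\le C_*$.
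\item[2)] The limit (\ref{Crochet}) exists and does not depend on the mollifiers.
\item[3)] Suppose the solution is dissipative. Let $\va(t)$ be absolutely continuous, $\vW=\vV-\va$ and $\mathsf e=|\vW|^2+|\vB|^2$. Then
\begin{equation}\label{LEI}
\begin{split}
&(\partial_t-\Delta)\mathsf e+2(|\vn\otimes\vV|^2+|\vn\otimes\vB|^2)+\dv\big(\mathsf e\,\vU+2q\vW-2(\vW\cdot\vB)\vB\big)\\
&\qquad\le2(\vf-\va\,')\cdot\vW+2\vg\cdot\vB.
\end{split}
\end{equation}
\end{itemize}
\end{Proposition}
{\bf Proof.} The divergence of the first equation of (\ref{MHD}) gives $\Delta P=-\sum\partial_i\partial_j\bT_{ij}$. Let $\mathcal N=-1/(4\pi|x|)$ and $\Gamma=\mathcal N-\varphi*\mathcal N$. Since $\varphi$ is radial, $\Gamma$ is supported in $\overline{B(0,\rho_0)}$ by Newton's theorem. Thus
$$q=\Delta\Gamma*P=-\sum_{i,j}\partial_i\partial_j\Gamma*\bT_{ij}.$$
Convolution with $\partial_i\partial_j\Gamma$ is bounded on $L^p$ for $1<p<\infty$, and $\bT\in L^{5/3}_{t,x}\cap L^2_tL^{6/5}_x$. This proves 1), with $q_0=\sum\partial_i\partial_j\varphi*\bT_{ij}$.

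Next, we have the two equations
\begin{equation}\label{EqV}
(\partial_t-\Delta)\vU+\vN+\vn P=\vF,\qquad(\partial_t-\Delta)\vV+\vN+\vn q=\vF_1.
\end{equation}
Denote mollification by $\phi_{\alpha,\varepsilon}$ by a subscript $\nu$. Mollify both equations, multiply them by $2\vU_\nu$ and $2\vV_\nu$ respectively, and subtract:
\begin{equation}\label{Diff}
\begin{split}
&(\partial_t-\Delta)|\vU_\nu|^2+2|\vn\otimes\vU_\nu|^2+2\dv(P_\nu\vU_\nu)-2\vF_\nu\cdot\vU_\nu\\
&\qquad=(\partial_t-\Delta)|\vV_\nu|^2+2|\vn\otimes\vV_\nu|^2+2\dv(q_\nu\vV_\nu)-2\vF_{1,\nu}\cdot\vV_\nu-2\vH_\nu\cdot\vN_\nu.
\end{split}
\end{equation}
Since $\vN\in L^{5/4}_{t,x}$ and $\vH$ is bounded, and by 1) and (\ref{Dual}), every term other than $\dv(P_\nu\vU_\nu)$ converges in $\mathcal D'$ to the same expression without subscripts. This proves 2); the argument applies near any point of $\Omega$.

By the product rule,
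$$\dv\big(|\vU|^2\vU-2(\vU\cdot\vB)\vB\big)-2\vH\cdot\vN=\dv\big(|\vV|^2\vU-2(\vV\cdot\vB)\vB\big)+2\vV\cdot(\vU\cdot\vn)\vH-2\vB\cdot(\vB\cdot\vn)\vH.$$
Insert this and the limit of (\ref{Diff}) in (\ref{Mu}). We find that, for $\va=0$, the right-hand side of (\ref{LEI}) minus its left-hand side equals $\mu$. For general $\va$, write the equation of $\vV$ as
$$(\partial_t-\Delta)\vV+(\vU\cdot\vn)\vV-(\vB\cdot\vn)\vB+\vn q=\vf.$$
Multiply it by $-2\va$, and add the result and the identity $\partial_t|\va|^2+\dv(|\va|^2\vU)=2\va\cdot\va\,'$ to the case $\va=0$. This gives (\ref{LEI}).\fin

From now on the solution is dissipative. By density, (\ref{LEI}) can be tested with non-negative, compactly supported functions which are smooth in $x$ and Lipschitz in $t$.

\section{Decay of the energy on moving cylinders - Step 2}\label{Sec2}
For $\T=\T(s,r,X)\subset\cO$ we define the scale-invariant quantities
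\begin{align*}
E(\T)&=\frac1r\esssup_{|t-s|<r^2}\int_{\sB_t}|\vV-(\vV)_{\sB_t}|^2+|\vB|^2\,dx+\frac1r\iint_\T|\vn\otimes\vV|^2+|\vn\otimes\vB|^2\,dxdt,\\
\Pi(\T)&=r^{-3/2}\Big(\int_{|t-s|<r^2}\inf_{c\in\mathbb R}\|q(t,\cdot)-c\|^2_{L^{6/5}(\sB_t)}\,dt\Big)^{1/2},\\
K(\T)&=\frac1r\Big(\|\vn\otimes\vU\|^2_{L^2_{t,x}(\T)}+\|\vU-\dot X\|^2_{L^2_tL^6_x(\T)}\Big).
\end{align*}
The last one involves only the velocity. We set $\Phi=E+\theta^{7/2}\Pi$, where $\theta$ is the absolute constant of the next proposition. If $\T'\subset\T$ have radii $r'\le r$, then clearly
\begin{equation}\label{Trivial}
\Phi(\T')\le(r/r')^{3/2}\Phi(\T).
\end{equation}

\begin{Proposition}\label{PropDecay}
There are absolute constants $\theta\in]0,1/8]$ and $\kappa_0>0$ such that, if $\T\subset\cO$ has radius $r\le r_*$ and $K(\T)\le\kappa_0$, then every $\theta$-child $\T'$ of $\T$ satisfies
\begin{equation}\label{Decay}
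\Phi(\T')\le\tfrac12\theta^{3/2}\,\Phi(\T)+C_*r^2.
\end{equation}
\end{Proposition}
No smallness of $\Phi(\T)$ is assumed. The proof rests on two lemmas, in which $\theta\le1/8$ is still arbitrary, $\T'$ is a $\theta$-child of $\T$, and $C$ does not depend on $\theta$.

\begin{Lemme}\label{LemP}
We have
$$\Pi(\T')\le C\theta^2\Pi(\T)+C\theta^{-3/2}\Big(r^{-3/2}\big\||\vV-(\vV)_{\sB_t}|^2+|\vB|^2\big\|_{L^2_tL^{6/5}_x(\T)}+C_*r^4\Big).$$
\end{Lemme}
{\bf Proof.} Rescale and fix $t$. As $\vU$ is divergence free, we may replace it by $\vU-(\vU)_{\sB_t}$ in $\sum\partial_i\partial_j\bT_{ij}$; call $\widetilde\bT$ the modified tensor. Write $q=q_1+q_2$ with
$$q_1=-\sum_{i,j}\partial_i\partial_j\mathcal N*(\mathbf 1_{\sB_t}\widetilde\bT_{ij})+\mathcal N*(\mathbf 1_{\sB_t}q_0).$$
The rescaled $q_0$ is bounded by $C_*r^4$. By the Calder\'on--Zygmund theorem and (\ref{Petits}),
$$\|q_1\|_{L^{6/5}(\sB_t)}\le C\big\||\vV-(\vV)_{\sB_t}|^2+|\vB|^2\big\|_{L^{6/5}(\sB_t)}+C_*r^4.$$
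The function $q_2$ is harmonic in $\sB_t$, so
$$\inf_c\|q_2-c\|_{L^{6/5}(B(X(t),2\theta))}\le C\theta^{7/2}\inf_c\|q_2-c\|_{L^{6/5}(\sB_t)}.$$
Take the $L^2$ norm in time and multiply by $\theta^{-3/2}$.\fin

\begin{Lemme}\label{LemE}
With $C_\theta$ depending only on $\theta$, and $C_*$ allowed to depend on $\theta$, we have
$$E(\T')\le C\theta^2E(\T)+C_\theta\big(K(\T)^{1/2}+C_*r^2\big)\big(E(\T)+\Pi(\T)\big)+C_*r^2.$$
\end{Lemme}
{\bf Proof.} Rescale, and write $E,\Pi,K$ for the quantities of $\T$. Let $\chi\in\mathcal D(B(0,1))$ equal $1$ on $B(0,1/2)$. Let $\eta(t)$ be smooth, equal to $0$ for $t\le-1/2$ and to $1$ for $t\ge-1/4$. Both take values in $[0,1]$. For $-1<t\le\theta^2$ put
$$\tau=2\theta^2-t,\qquad\psi(t,y)=\chi(y)\,\tau^{-3/2}e^{-|y|^2/(4\tau)},\qquad\phi(t,x)=\eta(t)\,\psi(t,x-X(t)).$$
Then $\phi+|\vn\phi|\le C_\theta$, and $\phi\ge\theta^{-3}/C$ on $\T'$. The Gaussian solves the backward heat equation, so $(\partial_t+\Delta)(\eta\psi)$ vanishes unless $\tau\ge1/4$ or $|y|\ge1/2$. Hence
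\begin{equation}\label{Poids}
|(\partial_t+\Delta)(\eta\psi)|\le C\tau^{3/2}.
\end{equation}
We apply (\ref{LEI}) with
$$\va(t)=\int\vV(t,x)\,\psi(t,x-X(t))\,dx\Big/\int\psi(t,y)\,dy,$$
which is absolutely continuous by (\ref{EqV}). Since $\int\psi\,dy\ge1/C$ and $\|\psi(t,\cdot)\|_{L^2}\le C\tau^{-3/4}$, we have
\begin{equation}\label{W}
\|\vW\|_{L^2(\sB_t)}\le C\tau^{-3/4}\|\vV-(\vV)_{\sB_t}\|_{L^2(\sB_t)},\qquad\|\vW\|_{L^6(\sB_t)}\le C_\theta\|\vn\otimes\vV\|_{L^2(\sB_t)}.
\end{equation}
By the choice of $\va$ we have $\int\vW\phi\,dx=0$, so the term in $\va\,'$ drops out. Since $\dv\vW=0$, we may subtract from $q$ its mean. Thus, for almost every $|t|<\theta^2$, with double integrals taken over $]-1,t[\times\R$,
\begin{align*}
&\int\mathsf e\,\phi(t,x)\,dx+2\iint(|\vn\otimes\vV|^2+|\vn\otimes\vB|^2)\phi\le\iint\mathsf e\,\big[(\partial_t+\Delta)(\eta\psi)\big](\cdot,x-X)\\
&\qquad+\iint\big[\mathsf e\,(\vU-\dot X)+2(q-(q)_{\sB_t})\vW-2(\vW\cdot\vB)\vB\big]\cdot\vn\phi+2\iint(\vf\cdot\vW+\vg\cdot\vB)\phi.
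\end{align*}
By (\ref{Poids}) and (\ref{W}), the first term on the right is at most $CE$. Next,
$$\|\mathsf e\|_{L^2_tL^{6/5}_x}\le\|(\vW,\vB)\|_{L^\infty_tL^2_x}\|(\vW,\vB)\|_{L^2_tL^3_x}\le C_\theta E,$$
while (\ref{W}) and (\ref{Petits}) give
$$\|\vU-\dot X\|_{L^2_tL^6_x}+\|\vW\|_{L^2_tL^6_x}\le C_\theta(K^{1/2}+C_*r^2).$$
So the second term is at most $C_\theta(K^{1/2}+C_*r^2)(E+\Pi)$. By (\ref{Dual}) and (\ref{Petits}), the third is at most $C_*rE^{1/2}\le E+C_*r^2$. Finally, the essential supremum in $t$ of the left-hand side is at least $\theta^{-2}E(\T')/C$.\fin

\noindent{\bf Proof of Proposition \ref{PropDecay}.} By H\"older's and Sobolev's inequalities, the scaled norm on the right-hand side of Lemma \ref{LemP} is at most $CE(\T)$. The two lemmas then give
$$\Phi(\T')\le\Big(C\theta^2+C_\theta\big(K(\T)^{1/2}+C_*r^2\big)\Big)\Phi(\T)+C_*r^2.$$
Choose $\theta$ so that $C\theta^2\le\theta^{3/2}/4$, and then $\kappa_0$ and $r_*$ small enough.\fin

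From now on $\theta$ is fixed, and the constants $C$ may depend on it.

\section{Regularity from one moving cylinder - Step 3}\label{Sec3}
\begin{Proposition}\label{PropOne}
There is an absolute constant $\kappa_1\in]0,\kappa_0]$ such that $(0,0)$ is regular whenever some $\T=\T(0,r,X)\subset\cO$, with $X(0)=0$ and $r\le r_*$, satisfies $\Phi(\T)+K(\T)\le\kappa_1$.
\end{Proposition}
{\bf Proof.} The points $(s,y)$ with $|s|<r^2/2$ and $|y-X(s)|<r/2$ form a neighborhood of the origin. Fix such a point. Define $r_k=\theta^kr/2$ and $\T_k=\T(s,r_k,X_k)$, where
$$X_0=X-X(s)+y,\qquad\vu_k(t)=(\vU(t,\cdot))_{B(X_k(t),r_k)},\qquad X_{k+1}(t)=y+\int_s^t\vu_k.$$
We claim that each $\T_{k+1}$ is a child of $\T_k$ and that, for an absolute constant $C_1\ge3$,
\begin{equation}\label{Rec}
\Phi(\T_k)\le3\kappa_1\theta^{3k/2},\qquad K(\T_k)\le C_1\kappa_1.
\end{equation}
For $k=0$, (\ref{Rec}) holds because $\T_0\subset\T$ and $\dot X_0=\dot X$. Assume it for some $k$. We have $|\vu_k-\dot X_k|\le Cr_k^{-1/2}\|\vU-\dot X_k\|_{L^6(B(X_k,r_k))}$ and $X_k(s)=y$. So, for $|t-s|<r_{k+1}^2$ and $\kappa_1$ small,
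$$|X_{k+1}(t)-X_k(t)|\le Cr_{k+1}K(\T_k)^{1/2}\le r_{k+1},$$
and $\T_{k+1}$ is a child of $\T_k$. If $C_1\kappa_1\le\kappa_0$ and $C_*r_*^2\le\kappa_1\theta^{3/2}$, then (\ref{Decay}) gives the first bound of (\ref{Rec}) at rank $k+1$. By (\ref{SP}),
$$K(\T_{k+1})\le Cr_k^{-1}\|\vn\otimes\vU\|^2_{L^2(\T_k)}\le C(\Phi(\T_k)+C_*r^4)\le4C\kappa_1.$$
This constant does not involve $C_1$, so we may take $C_1=\max(3,4C)$. The claim follows.

We now return to straight cylinders. Let $C'$ denote constants that may depend on the solution and on $r$, but not on $k$ or $(s,y)$. By (\ref{Rec}), for almost every $|t-s|<r_k^2$,
\begin{equation}\label{Camp}
\int_{B(X_k(t),r_k)}|\vU-\vu_k|^2+|\vB|^2\,dx\le C'r_k^{5/2}.
\end{equation}
Hence $|\vu_{k+1}-\vu_k|\le C'r_k^{-1/4}$ for $|t-s|<r_{k+1}^2$. Since $|\vu_0|\le C'$, we get $|\vu_k|\le C'r_k^{-1/4}$ for $|t-s|<r_k^2$, and then $|X_k-y|\le C'r_k^{7/4}$ for $k\ge1$. For large $k$, uniformly in $(s,y)$, the ball $B(y,r_k/2)$ is thus contained in $B(X_k(t),r_k)$. With (\ref{Camp}) this yields, for all small $\rho$,
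$$\int_{s-\rho^2}^{s+\rho^2}\int_{B(y,\rho)}|\vU|^2+|\vB|^2\,dxdt\le C'\rho^{9/2}.$$
Summing over dyadic values of $\rho$, we obtain for a small cylinder $Q$ centered at the origin
\begin{equation}\label{Pot}
\sup_{(s,y)\in Q}\iint_Q\frac{|\vU|^2+|\vB|^2}{(|t-s|^{1/2}+|x-y|)^4}\,dxdt<+\infty.
\end{equation}

We conclude by Duhamel's formula, as in \cite{OL}. Let $\mathbb P$ be the Leray projector. The kernels of $e^{t\Delta}\dv$ and $e^{t\Delta}\mathbb P\dv$ are bounded by $C(t^{1/2}+|x|)^{-4}$ (see \cite{LR}). By (\ref{Pot}), the field
$$\vV_1(t)=-\int_{-\infty}^te^{(t-t')\Delta}\,\mathbb P\dv(\mathbf 1_Q\bT)(t')\,dt'$$
is bounded on $Q$. With $p=(-\Delta)^{-1}\sum\partial_i\partial_j(\mathbf 1_Q\bT_{ij})$, equation (\ref{EqV}) gives
$$(\partial_t-\Delta)(\vV-\vV_1)=\vF_1-\vn(q-p)\quad\text{on }Q.$$
Now $q-p\in L^2_tL^{6/5}_x$, and $\Delta(q-p)=q_0$ is bounded on $Q$. So $\vn(q-p)\in L^2_tL^\infty_x$ on smaller cylinders. There, the right-hand side is a sum of terms in spaces $L^{m_i}_tL^{n_i}_x$ with $2/m_i+3/n_i<2$. Their heat potentials are bounded, by H\"older's inequality, and what remains is caloric. Thus $\vV$ and $\vU=\vV+\vH$ are bounded near the origin. The same argument, without pressure, applies to
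$$(\partial_t-\Delta)\vB=\sum_j\partial_j(B_j\vU-U_j\vB)+\vG,$$
and shows that $\vB$ is bounded near the origin.\fin

\section{Control of the drift - Step 4}\label{Sec4}
On the straight cylinders $Q_R=\T(0,R,0)$ we use the full energy
$$\mathcal A(R)=\frac1R\esssup_{|t|<R^2}\int_{B(0,R)}|\vV|^2+|\vB|^2\,dx+\frac1R\iint_{Q_R}|\vn\otimes\vV|^2+|\vn\otimes\vB|^2\,dxdt,$$
and we set $\Psi(R)=1+\mathcal A(R)+\Pi(Q_R)^{5/4}$. Note that $\Phi(Q_R)\le\Psi(R)$.

\begin{Proposition}\label{PropDrift}
There is an absolute constant $c_0\in]0,1]$ such that $(0,0)$ is regular whenever, for some $R\le r_*$ and $M\ge e$,
$$\Psi(R)\le M\qquad\text{and}\qquad\sup_{0<\rho\le R}\delta(\rho)\le c_0(\log M)^{-1/3}.$$
\end{Proposition}
{\bf Proof.} Let $A\ge2$ be a large absolute constant, to be fixed before $c_0$. Put
$$\ell=\log M,\qquad\bar\delta=c_0\ell^{-1/3},\qquad L=2\ell^{1/3},\qquad J=\lceil A\ell\rceil.$$
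For $k\ge0$ let $R_k=\theta^kR$, $r_k=R_k/L$, $I_k=]-r_k^2,r_k^2[$, and
$$\vu_k(t)=(\vU(t,\cdot))_{B(0,R_k)},\qquad X_k(t)=\int_0^t\vu_k,\qquad\T_k=\T(0,r_k,X_k).$$
By (\ref{SP}), the increments $\vec d_k=\vu_{k+1}-\vu_k$ satisfy
\begin{equation}\label{Incr}
\|\vec d_k\|_{L^2(I_k)}\le C\delta(R_k)^{1/2}\le C\bar\delta^{1/2}.
\end{equation}
So $|X_{k+1}-X_k|\le C\bar\delta^{1/2}r_{k+1}$ on $I_{k+1}$. For small $c_0$, each $\T_{k+1}$ is therefore a child of $\T_k$.

We call an index $0\le k<J$ \emph{slow} if
$$D_k:=\frac1{r_k}\int_{I_k}|\vu_k|\,dt\le\frac L2,$$
and \emph{fast} otherwise. If $k$ is slow, then $|X_k|\le Lr_k/2$ on $I_k$, and so $\T_k\subset Q_{R_k}$. Since $\dot X_k$ is the mean of $\vU$ on $B(0,R_k)$, (\ref{SP}) gives, for small $c_0$,
\begin{equation}\label{Lent}
K(\T_k)\le\frac{C}{r_k}\iint_{Q_{R_k}}|\vn\otimes\vU|^2\,dxdt\le CL\bar\delta=2Cc_0\le\frac{\kappa_1}2.
\end{equation}

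\begin{itemize}
\item \emph{At most $J/4$ indices are fast.} We have $D_k\le D_k'+D_k''$, where
$$D_k'=\frac1{r_k}\int_{I_k}|\vu_0|\,dt,\qquad D_k''=\sum_{j<k}\frac1{r_k}\int_{I_k}|\vec d_j|\,dt.$$
Since $|\vu_0|\le CM^{1/2}/R$, we have $D_k'\le C\theta^kM^{1/2}$. This is at most $1/2\le L/4$, except for at most $C\ell$ indices.

For $D_k''$ we use a discrete Hardy inequality. Let $h\in L^2(I_j)$ and $\gamma_i=\|h\|_{L^2(I_i\setminus I_{i+1})}$. For $k\ge j$, the Cauchy--Schwarz inequality gives $r_k^{-1}\int_{I_k}|h|\le\sqrt2\sum_{i\ge k}\theta^{i-k}\gamma_i$. By Young's inequality for sequences,
$$\sum_{k\ge j}\Big(\frac1{r_k}\int_{I_k}|h|\,dt\Big)^2\le C\|h\|^2_{L^2(I_j)}.$$
Apply this to each $\vec d_j$. With (\ref{Incr}) and Minkowski's inequality, we obtain
$$\sum_{k<J}(D_k'')^2\le CJ^2\bar\delta.$$
The number of $k<J$ with $D_k''>L/4$ is thus at most $CJ^2\bar\delta/L^2\le CAc_0J$. In all there are at most $C(A^{-1}+Ac_0)J$ fast indices. This is at most $J/4$ if $A$ is large and $c_0$ is then taken small.

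\item \emph{Some slow index satisfies $\Phi(\T_k)\le\kappa_1/2$.} Suppose not, and let $k_0$ and $k_1$ be the first and the last slow index. The cylinders $\T_k$, $k\ge k_0$, are contained in $\T_{k_0}\subset Q_R$, and by (\ref{Trivial})
$$\Phi(\T_{k_0})\le L^{3/2}\theta^{-3k_0/2}M.$$
If $k$ is slow, then (\ref{Lent}) and (\ref{Decay}) give $\Phi(\T_{k+1})\le\theta^{3/2}\Phi(\T_k)$, because $C_*r_*^2\le\theta^{3/2}\kappa_1/4$ for $r_*$ small. If $k>k_0$ is fast, (\ref{Trivial}) gives $\Phi(\T_{k+1})\le\theta^{-3/2}\Phi(\T_k)$. The $k_0$ indices below $k_0$ are all fast, and the slow indices outnumber the fast ones by at least $J/2$. Since $L^{3/2}\le3M$ and $\theta^{3/4}\le e^{-1}$, we get
$$\Phi(\T_{k_1})\le L^{3/2}M\,\theta^{\frac32(\frac J2-1)}\le3\theta^{-3/2}M^{2-A}\le3\theta^{-3/2}e^{2-A}.$$
For $A$ large this is at most $\kappa_1/2$, a contradiction.
\end{itemize}
For the slow index just found, $\Phi(\T_k)+K(\T_k)\le\kappa_1$, and Proposition \ref{PropOne} applies.\fin

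\section{Proof of the regularity criteria - Step 5}\label{Sec5}
It remains to find a radius from which to start. The next lemma is a variant of the Type I estimates of Seregin \cite{Ser} and of Hu and Zhang \cite{HZ}. We prove it in the Appendix.

\begin{Lemme}\label{LemStart}
Suppose that $\delta(r)\le1$ and $\beta(r)\le\Lambda(r)$ for small $r$, where $\Lambda\ge e$ is non-increasing. Then there are arbitrarily small $R$ with $\Psi(R)\le\Lambda(R)^{C_2}$, where $C_2\ge1$ is an absolute constant.
\end{Lemme}

\noindent{\bf Proof of Theorem \ref{TeoMain}.} Take $\epsilon^*=c_0C_2^{-1/3}$ and assume (\ref{CritGen}). Choose a small $R$ as in Lemma \ref{LemStart}, and let $M=\Lambda(R)^{C_2}$. For $\rho\le R$, the monotonicity of $\Lambda$ gives
$$\delta(\rho)\le\epsilon^*(\log\Lambda(\rho))^{-1/3}\le\epsilon^*(\log\Lambda(R))^{-1/3}=c_0(\log M)^{-1/3}.$$
Proposition \ref{PropDrift} now proves point 2). By Poincar\'e's inequality we always have $\beta(r)\le C_*/r$. The choice $\Lambda(r)=C_*/r$, for which $\log\Lambda(r)/|\log r|\to1$, gives point 1).\fin

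\noindent{\bf Proof of Theorem \ref{TeoFlot}.} The vector field in (\ref{Flot}) is bounded by $C_*r^{-3/2}$, and is Lipschitz in space with a constant in $L^2_t$. For small $r$, the path $X_r$ is thus well defined, and $|X_r|\le C_*r^{1/2}$. So $\T^r=\T(0,r,X_r)$ lies in $\cO$. By (\ref{SP}), $K(\T^r)\le C\epsilon^*\le\kappa_1/2$ if $\epsilon^*$ is small.

As long as $|X_{\theta r}-X_r|\le\theta r$, we have $B(X_{\theta r},\theta r)\subset B(X_r,r)$, and (\ref{SP}) gives
$$|\dot X_{\theta r}-\dot X_r|\le Cr^{-1/2}\|\vn\otimes\vU\|_{L^2(B(X_r,r))}.$$
Integrating from $t=0$, we get $|X_{\theta r}-X_r|\le C(\epsilon^*)^{1/2}r\le\theta r/2$. By continuity this holds for all $|t|<\theta^2r^2$, so $\T^{\theta r}$ is a child of $\T^r$. Iterating (\ref{Decay}) gives $\Phi(\T^{\theta^kr})\to0$, and Proposition \ref{PropOne} applies.\fin

\begin{Remarque}\label{RemCurl}
On $B(0,r)$, the gradient $\vn\otimes\vU$ is the sum of a singular integral of $\mathbf 1_{B(0,r)}\vn\wedge\vU$ and a harmonic function. As in \cite{GKT}, this gives for $0<\vartheta\le1/2$
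$$\delta(\vartheta r)\le C\vartheta^2\delta(r)+\frac{C}{\vartheta r}\iint_{Q_r}|\vn\wedge\vU|^2\,dxdt.$$
Multiply by $|\log(\vartheta r)|^{1/3}$ and iterate with a small fixed $\vartheta$. It follows that, with a smaller $\epsilon^*$, point 1) of Theorem \ref{TeoMain} holds with $\vn\wedge\vU$ in place of $\vn\otimes\vU$.
\end{Remarque}

\begin{Remarque}\label{RemForce}
Theorem \ref{TeoMain} fails if $2/m+3/n=2$ and $1<m<\infty$. Let $\varrho=(t^2+|x|^4)^{1/4}$, and let $\chi$ be a cut-off equal to $1$ near the origin, with small support. Take $\vB=\vG=0$ and
$$\vU=\vn\wedge\big(\chi\,x_2\log\log(1/\varrho)\,\vec e_3\big),\qquad\vF=\mathbb P\big(\partial_t\vU-\Delta\vU+(\vU\cdot\vn)\vU\big).$$
The argument of $\mathbb P$ is $O(\varrho^{-2}/\log(1/\varrho))$, so $\vF\in L^m_tL^n_x$. We have $\mu=0$, since $\vU\in L^5_{t,x}$, and $\delta(r)\le Cr^2$. Yet $\vU$ is unbounded.
\end{Remarque}

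\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}\setcounter{equation}{0}

{\bf Proof of Lemma \ref{LemStart}.} Let $\vZ=(\vV,\vB)$ and $S(\rho)=1+\rho^{-3}\iint_{Q_\rho}|\vZ|^2$. All radii below are small. We first show that, for an absolute constant $\vartheta\le1/8$,
\begin{equation}\label{A1}
\Psi(\vartheta\rho)\le\tfrac12\Psi(\rho)+CS(\rho)^{16}.
\end{equation}
Rescale $Q_\rho$, and write $\Psi,S$ for the values at $\rho$. Since $\delta(\rho)\le1$, (\ref{Petits}) and Sobolev's inequality give $\|\vU\|_{L^2_tL^6_x}+\|\vV\|_{L^2_tL^6_x}\le CS^{1/2}$. From $\|\vZ\|^4_{L^{12/5}}\le\|\vZ\|_{L^2}^3\|\vZ\|_{L^6}$ we get
$$\big\||\vZ|^2\big\|_{L^2_tL^{6/5}_x}\le\|\vZ\|_{L^\infty_tL^2_x}\|\vZ\|_{L^2_{t,x}}^{1/2}\|\vZ\|_{L^2_tL^6_x}^{1/2}\le CS^{1/4}\Psi^{3/4}.$$
Test (\ref{LEI}), with $\va=0$, against a standard cut-off. Since $\Pi(Q_\rho)\le\Psi^{4/5}$, we find
$$\mathcal A(\vartheta\rho)\le C_\vartheta\Big(S+\big(S^{1/4}\Psi^{3/4}+\Psi^{4/5}\big)S^{1/2}+\Psi^{1/2}\Big)\le C_\vartheta S\,\Psi^{4/5}.$$
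Lemma \ref{LemP}, used with the ratio $\vartheta$, gives
$$\Pi(Q_{\vartheta\rho})^{5/4}\le C\vartheta^{5/2}\Psi+C_\vartheta S\,\Psi^{15/16}.$$
Fix $\vartheta$ with $C\vartheta^{5/2}\le1/4$. Young's inequality then yields (\ref{A1}).

Now fix a small $R$. Let $\rho_k=\vartheta^kR$ and $\vZ_k=(\vZ)_{B(0,\rho_k)}$. By the hypotheses and Poincar\'e's inequality,
$$\rho_k^{-3}\iint_{Q_{\rho_k}}|\vZ-\vZ_k|^2\,dxdt\le C\Lambda(\rho_k),\qquad\text{hence}\qquad\|\vZ_{k+1}-\vZ_k\|_{L^2(|t|<\rho_k^2)}\le C\Lambda(\rho_k)^{1/2}.$$
Moreover $|\vZ_0|\le C\Psi(R)^{1/2}/R$. Summing the increments and using the monotonicity of $\Lambda$, we obtain
$$S(\rho_k)\le C\vartheta^{2k}\Psi(R)+C(k+1)^2\Lambda(\rho_k).$$
Iterating (\ref{A1}) therefore gives, for $j\ge1$,
$$\Psi(\rho_j)\le C2^{-j}\Psi(R)^{16}+Cj^{32}\Lambda(\rho_j)^{16}.$$
Take $j=1+\lceil16\log_2\Psi(R)\rceil$ and $R'=\rho_j$. Then $\Psi(R')\le C(1+\log\Psi(R))^{32}\Lambda(R')^{16}$. Hence
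$$\text{either}\quad\Psi(R')\le\Lambda(R')^{32}\qquad\text{or}\qquad\Psi(R')\le C(1+\log\Psi(R))^{64}.$$
In the second case $\Psi(R')\le\Psi(R)/2$, unless $\Psi(R)$ is below an absolute constant $C_3$. After finitely many repetitions we reach a radius $R''\le R$ with $\Psi(R'')\le\max(C_3,\Lambda(R'')^{32})$. As $\Lambda\ge e$, the lemma follows.\fin

\noindent{\bf Proof of Theorem \ref{TeoEx}.} We build a self-similar core, and carry it away from the origin with a drift spread over logarithmically many scales.

\smallskip
\emph{The profiles.} Let $\omega(y)=(25+|y|^2)^{-1}$ and
$$h=\omega\big(\tfrac58\omega+\tfrac12y\cdot\vn\omega-\Delta\omega\big)+\tfrac1{20}\omega^2.$$
Since $|\vn\omega|\le\omega/5$, integration by parts gives
$$\int h\le\big(\tfrac58-\tfrac34+\tfrac1{25}+\tfrac1{20}\big)\int\omega^2<0.$$
Also $h/\omega^2\to\frac58-1+\frac1{20}<0$ at infinity. We can thus choose a radial $h_1\in\mathcal D(\R)$ with $h_1\ge h$ and $\int h_1=0$. By Newton's theorem, $\zeta=\mathcal N*h_1$ belongs to $\mathcal D(\R)$. The tensors
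$$\Sigma^{ij}=\vec e_i\otimes\vec e_i\,\partial_j^2\zeta+\vec e_j\otimes\vec e_j\,\partial_i^2\zeta-(\vec e_i\otimes\vec e_j+\vec e_j\otimes\vec e_i)\,\partial_i\partial_j\zeta$$
are symmetric and divergence free. With $\Sigma=2\Sigma^{12}+\frac12\Sigma^{13}+\frac12\Sigma^{23}$ and $\mathbb A=\mathrm{diag}(1,1,-2)$, we have $\Sigma:\mathbb A=\Delta\zeta=h_1$.

Choose divergence-free $\vec p_1,\vec p_2\in\mathcal D(\R)$ such that $\Delta\vec p_1=\mathbb Ay$ and $\Delta\vec p_2=\vec e_1$ on a ball centered at $0$ containing the support of $\zeta$. This is possible: a divergence-free polynomial field can be written $\Delta\vn\wedge\vec\pi$ with $\vec\pi$ polynomial, and we cut off $\vec\pi$.

\smallskip
\emph{The solution.} For $-t_1<t<0$ put $r=\sqrt{-t}$, $\ell=\log(1/r)$ and $\sigma=1/20$. Define $X$ by $\dot X=\sigma\ell^{1/3}r^{-1}\vec e_1$ and $X(0)=0$, so that $|X(t)|\ge2\sigma r\ell^{1/3}$. Let $z=x-X(t)$ and $y=z/r$. For a small $\varepsilon>0$, set
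$$\vec p=\varepsilon r\,\vec p_1(y)+\frac{\ell^{-2/3}}{r}\int_r^{r^{1-\sigma}}\vec p_2(z/\rho)\,\rho\,d\rho,\qquad\vU=\Delta\vec p,\qquad w=r^{-5/4}\omega(y).$$
Then $\vU=\vU_1+\vU_2$ is divergence free and supported in $|y|\le Cr^{-\sigma}$, with
$$\vU_1=\frac\varepsilon r(\Delta\vec p_1)(y),\qquad\vU_2=\frac{\ell^{-2/3}}r\int_r^{r^{1-\sigma}}(\Delta\vec p_2)(z/\rho)\,\frac{d\rho}\rho.$$
We have $\vU(t,X(t))=\dot X(t)$, $|\vU|\le C\ell^{1/3}/r$, and
\begin{equation}\label{A2}
|\vn\otimes\vU_1|\le\frac{C\varepsilon}{r^2},\qquad|\vn\otimes\vU_2|\le\frac{C\ell^{-2/3}}{r(r+|z|)}.
\end{equation}
Writing $\mathbb D\vec v=\vn\otimes\vec v+(\vn\otimes\vec v)^T$, define $\bS=\bS_0+\bS_1$ by
$$\bS_0=\varepsilon^{-1}r^{-5/2}\Sigma(y),\qquad\bS_1=\partial_t\mathbb D\vec p+\vU\otimes\vU-\mathbb D\vU.$$
Since $\dv\bS_0=0$ and $\dv\mathbb D\vec v=\Delta\vec v$ for divergence-free $\vec v$, the momentum equation of (\ref{Relax}) holds with $P=0$. Direct differentiation gives $|\bS_1|\le Cr^{-2-\sigma}$. On the support of $\bS_1$ we have $w^2\ge r^{-5/2+4\sigma}/C$. Therefore
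$$|\bS_1|\le Cr^{1/4}w^2,\qquad|\bS_0|\le C\varepsilon^{-1}w^2.$$

\smallskip
\emph{The energy inequality.} We have
$$w(\partial_t+\dot X\cdot\vn-\Delta)w=r^{-9/2}\big(h-\tfrac1{20}\omega^2\big)(y),\qquad\bS_0:\vn\otimes\vU_1=r^{-9/2}h_1(y).$$
By (\ref{A2}), $|\vU-\dot X|\le C(\varepsilon+\ell^{-2/3})r^{-2}|z|$, and $|z||\vn w|\le2w$. Since $h\le h_1$, it follows that
$$w(\partial_t+\vU\cdot\vn-\Delta)w-\bS:\vn\otimes\vU\le\Big(-\frac1{20}+C\varepsilon+C\varepsilon^{-1}\ell^{-2/3}+Cr^{1/4}\Big)\frac{w^2}{r^2}.$$
This is non-positive if we fix $\varepsilon$ small and then $t_1$ small. Add twice this inequality to the momentum equation multiplied by $2\vU$. We obtain the inequality of (\ref{Relax}) for $t<0$.

\smallskip
\emph{The Dirichlet integral.} Note that $|dt|=2r\,dr$. By (\ref{A2}), for small $R$,
$$\int_{-R^2}^0\int_{B(0,R)}|\vn\otimes\vU_2|^2\,dxdt\le CR\int_0^R\ell^{-4/3}\,\frac{dr}r\le CR|\log R|^{-1/3}.$$
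The field $\vU_1$ is supported in $|z|\le Cr$, and $\|\vn\otimes\vU_1\|_{L^2}^2\le C/r$. For $r\le R$, its support meets $B(0,R)$ only if $|X(t)|\le CR$, which forces $r\le CR|\log R|^{-1/3}$. So $\vU_1$ also contributes at most $CR|\log R|^{-1/3}$.

Finally, $\|w(t)\|_{L^2}^2=Cr^{1/2}$, $\|\vn w(t)\|^2_{L^2}=Cr^{-3/2}$ and $\|\vU(t)\|_{L^2}^2\le C\ell^{2/3}r^{1-3\sigma}$. Hence $\vU$ and $w$ belong to the energy space, and they tend to $0$ in $L^2$ as $t\to0$. Extended by zero for $t\ge0$, the triple $(\vU,w,\bS)$ solves (\ref{Relax}) on $]-t_1,t_1[\times\R$, and $\delta(R)\le C|\log R|^{-1/3}$. Since $X(t)\to0$ and $|\vU(t,X(t))|\to+\infty$ as $t\to0^-$, the velocity is unbounded near the origin.\fin

\begin{thebibliography}{99}\small
\bibitem{CKN} L. Caffarelli, R. Kohn, L. Nirenberg, \emph{Partial regularity of suitable weak solutions of the Navier--Stokes equations}, Comm. Pure Appl. Math. 35 (1982).
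\bibitem{CH} D. Chamorro, J. He, \emph{Regularity theory for the dissipative solutions of the MHD equations}, arXiv:2011.05177.
\bibitem{CML} D. Chamorro, P. G. Lemari\'e-Rieusset, K. Mayoufi, \emph{The role of the pressure in the partial regularity theory for weak solutions of the Navier--Stokes equations}, Arch. Ration. Mech. Anal. 228 (2018).
\bibitem{DHZ} M. Ding, W. Huo, C. Zhang, \emph{Partial regularity of suitable weak solutions to the incompressible magnetohydrodynamic equations}, arXiv:2508.12317.
\bibitem{GKT} S. Gustafson, K. Kang, T.-P. Tsai, \emph{Interior regularity criteria for suitable weak solutions of the Navier--Stokes equations}, Comm. Math. Phys. 273 (2007).
\bibitem{HX} C. He, Z. Xin, \emph{Partial regularity of suitable weak solutions to the incompressible magnetohydrodynamic equations}, J. Funct. Anal. 227 (2005).
\bibitem{HZ} W. Hu, Z. Zhang, \emph{On Type I blowup and $\varepsilon$-regularity criteria for suitable weak solutions to the 3D incompressible MHD equations}, arXiv:2510.25448.
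\bibitem{KK} K. Kang, J.-M. Kim, \emph{Boundary regularity criteria for suitable weak solutions of the magnetohydrodynamic equations}, arXiv:1208.4928.
\bibitem{KL} K. Kang, J. Lee, \emph{Interior regularity criteria for suitable weak solutions of the magnetohydrodynamic equations}, J. Differential Equations 247 (2009).
\bibitem{Kwon} H. Kwon, \emph{The role of the pressure in the regularity theory for the Navier--Stokes equations}, arXiv:2104.03160.
\bibitem{LR} P. G. Lemari\'e-Rieusset, \emph{The Navier--Stokes problem in the 21st century}, CRC Press, 2016.
\bibitem{OL} M. O'Leary, \emph{Conditions for the local boundedness of solutions of the Navier--Stokes system in three dimensions}, Comm. Partial Differential Equations 28 (2003).
\bibitem{Sch} V. Scheffer, \emph{A solution to the Navier--Stokes inequality with an internal singularity}, Comm. Math. Phys. 101 (1985).
\bibitem{Ser} G. Seregin, \emph{Estimates of suitable weak solutions to the Navier--Stokes equations in critical Morrey spaces}, Zap. Nauchn. Sem. POMI 336 (2006).
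\bibitem{Vas} A. Vasseur, \emph{Higher derivatives estimate for the 3D Navier--Stokes equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 27 (2010).
\bibitem{VY} A. Vasseur, J. Yang, \emph{Second derivatives estimate of suitable solutions to the 3D Navier--Stokes equations}, Arch. Ration. Mech. Anal. 241 (2021).
\bibitem{WZ} W. Wang, Z. Zhang, \emph{On the interior regularity criteria for suitable weak solutions of the magnetohydrodynamics equations}, SIAM J. Math. Anal. 45 (2013).
\bibitem{Wolf} J. Wolf, \emph{On the local regularity of suitable weak solutions to the generalized Navier--Stokes equations}, Ann. Univ. Ferrara 61 (2015).
\end{thebibliography}
\end{document}
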